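# A fast robber can evade polynomially more than $n^{t/(t+1)}$ cops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_t(n)$ be the largest cop number of a connected $n$-vertex graph when the robber has speed $t$. Mehrabian conjectured that $f_t(n)=\Theta(n^{t/(t+1)})$, and Alon and Mehrabian proved the lower bound. We disprove the conjecture for every $t\ge2$ by showing that $f_t(n)\ge n^{t/(t+1)+\varepsilon_t}$ for some $\varepsilon_t>0$ and all large $n$. Adapting a recent argument of Erde, we also show that such examples must have polynomially large diameter, and that $f_t(n)\le n^{1-1/(2t+2)+o(1)}$.

## 1. Introduction

The cops choose vertices of a finite connected graph $G$, and then the robber chooses a vertex. The two sides move alternately, cops first, with perfect information. Each cop moves along at most one edge. The robber moves along a path of at most $t$ edges that contains no cop. The cops win if one of them moves onto the robber. Let $c_t(G)$ be the least number of cops that can force a win, and let $f_t(n)$ be its maximum over connected $n$-vertex graphs. Throughout,
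$$\theta=\frac{t}{t+1},$$
logarithms are to base 2, and implied constants depend only on $t$.

**Previous results.** Frieze, Krivelevich and Loh [5] proved $f_t(n)=\Omega(n^{(t-3)/(t-2)})$ for $t\ge3$. Mehrabian [7] proved $f_2(n)=\Omega(n^{2/3})$ and $f_4(n)=\Omega(n^{4/5})$. He conjectured that $f_t(n)=\Theta(n^\theta)$ for every fixed $t$; the case $t=1$ is Meyniel's conjecture. Alon and Mehrabian [1] then proved $f_t(n)=\Omega(n^\theta)$ for all $t$. To my knowledge this has remained the best lower bound.

The upper bound in [5] is $n/\alpha^{(1-o(1))\sqrt{\log_\alpha n}}$, where $\alpha=1+1/t$. For $t=1$, Erde [3] recently proved $f_1(n)=O(n^{3/4}\log n)$. He reports that Geneson obtained essentially the same bound independently.

**New results.** Our main theorem improves the Alon–Mehrabian exponent.

**Theorem 1.** *For every integer $t\ge2$ there is $\varepsilon_t>0$ such that, for all sufficiently large $n$,*
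$$f_t(n)\ge n^{\frac{t}{t+1}+\varepsilon_t}.$$
*In particular, Mehrabian's conjecture is false for every $t\ge 2$.*

The graphs and the robber's strategy are explicit. The constant $\varepsilon_t$ is effective but very small, and we do not optimize it. The proof needs $t\ge2$ and says nothing about Meyniel's conjecture itself.

As a complement, we extend Erde's method to fast robbers.

**Theorem 2.** *Fix $t\ge2$. Every connected graph $G$ with $n\ge2$ vertices and diameter $D$ satisfies $c_t(G)=O(Dn^\theta\log^2n)$. Moreover, $f_t(n)=O(n^{1-1/(2t+2)}\log^{3/2}n)$.*

**Idea of Theorem 1.** The robber runs around a long cycle at full speed. A vertex also stores bits, each of which can be reset only at the two ends of some interval of the cycle. The robber chooses a bit when she enters its interval. A cop who meets her in the first $\theta$-fraction of that interval has had no time to copy the bit, so he must have guessed it. With $F$ bits at each position, this costs the cops a factor $2^{\theta F}$, which gives the known exponent.

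The cops must also choose *when* to meet her. If they spread over $P$ possible times, they lose a further factor $P$. If they concentrate, she raises an *alarm*, which disables some resets and borrows $\log P$ bits of protection from a reserve. Alarms are rare, so the reserve is cheap. She therefore gains a factor of about $P$, while the graph grows by a factor of about $P$. This beats the conjectured bound by about $P^{1-\theta}$. Repeating the construction at many scales, with $P$ fixed, gives a polynomial gain.

Multiscale evasion strategies were used on grids by Balister, Bollobás, Narayanan and Shaw [2], whose bounds were improved by Gillott [6]. Our robber chooses her bits by the potential method of Erdős and Selfridge [4].

## 2. The gadget for one scale

Fix $t\ge2$. Let $P$ be a sufficiently large integer coprime to $t(t+1)$. Implied constants do not depend on $P$. Put
$$r=\lceil\log P\rceil,\quad g=(t+1)r,\quad \Delta=(t+1)g,\quad K=gP,\quad \omega=3t,\quad M=\frac{P}{2(t+1)\Delta^2}.$$

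We call the integers *ticks*. *Unit* $j$ consists of the ticks in $[gj,g(j+1))$. *Block* $i$ consists of the units in $[iP,(i+1)P)$, so it has $K$ ticks.

### Cells

A *cell* is a labelled interval $[a,b)$ of ticks. It is *born* at $a$, *expires* at $a+\theta(b-a)$, and *dies* at $b$. It *protects* tick $x$ if
$$a\le x\quad\text{and}\quad x+1\le a+\theta(b-a).$$

**Long cells.** For integers $i$ and $d$ with $P\le d<2P$, consider three *ideal intervals*. Positions in the table are measured in units, so position $j$ means tick $gj$.

| | birth | expiry | death |
|---|---|---|---|
| $A_{i,d}$ | $iP-td$ | $iP$ | $iP+d$ |
| $B_{i,d}$ | $iP$ | $iP+t(d+P)$ | $iP+(t+1)(d+P)$ |
| $C_{i,d}$ | $iP-(t+1)d$ | $iP-d$ | $iP$ |

Since $P$ is coprime to $t(t+1)$, each of the six entries other than $iP$ takes every integer value exactly once as $(i,d)$ varies.

The *long cells* are the following perturbations of these intervals.

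* Shift $B_{i,d}$ and $C_{i,d}$ to the left by $s_d$ units, where $s_d=2\Delta$ if $\Delta\mid d$, and $s_d=5$ otherwise.
* Write $A_\beta=A_{i,d}$, where $\beta=iP-td$. Delay its birth to tick $g\beta+(\beta\bmod g)$, which is still in unit $\beta$. Its death is unchanged.

**Short cells.** These have length $g$ ticks and are of two kinds.

* Each $A_\beta$ is immediately preceded by its own chain of $3\Delta$ consecutive *lead-in cells*. They are born in units $\beta-3\Delta,\dots,\beta-1$, at ticks congruent to $\beta$ modulo $g$.
* For each tick $y$ there is one *spare cell* $[y,y+g)$.

Exactly $3\Delta/g+1=3t+4$ short cells are born at each tick. The whole system is invariant under translation by $gK$ ticks.

### Alarms

An *alarm set* is a set $T$ of unit indices, any two of which differ by at least $\Delta$. An alarm $o\in T$ *welds* consecutive cells together in two ways.

* **Type 1.** For each tick $y$ in unit $o$, the spare cells born at $y$, $y+g$ and $y+2g$ are welded into one cell $[y,y+3g)$.
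* **Type 2.** For each $\beta\in[o+2\Delta,o+3\Delta)$, the cell $A_\beta$ and its lead-in cells born in units $o+1,\dots,\beta-1$ are welded into one cell.

Different alarms weld different cells. The welded cells and the untouched cells are called *$T$-cells*. The original cells making up a $T$-cell are its *constituents*. The $T$-cells born in unit $j$ are determined by the alarms $o\le j$.

A $T$-cell born at tick $a$ *serves* tick $x$ if all of the following hold:

1. it protects $x$;
2. $x\ge a+\omega$;
3. if it is an unwelded long cell, the unit of $x$ is at least five units after the unit of $a$.

Let $\nu_T(x)$ be the number of $T$-cells that serve $x$.

**Lemma 3.** *There is a number $F$, depending on $t$ and $P$, with the following properties.*

*(a) Every tick lies in at most $F+O(1)$ original cells.*

*(b) Suppose $T$ has at most $M$ alarms in each block. Then $\nu_T(x)\ge\theta F-O(1)$ for every $x$. If $x$ lies in one of the units $o+1,\dots,o+\Delta$ for some $o\in T$, then $\nu_T(x)\ge\theta F+r-O(1)$.*

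*Proof.* At each integer position $j$, the ideal intervals have equally many births, expiries and deaths: $P+2$ of each if $P\mid j$, and $2$ of each otherwise. Hence the number of ideal intervals containing a tick is a constant $F_0$, and the number protecting it is also constant. Averaging over a block shows that the second constant is $\theta F_0$. Put $F=F_0+(3t+4)g$.

Let $x$ lie in unit $j$. Call $(i,d)$ *exceptional* if the ideal expiry or death of $B_{i,d}$, or the ideal birth or expiry of $C_{i,d}$, lies in $(j,j+s_d]$. There are $O(1)$ exceptional pairs. Indeed, at most $20$ have $s_d=5$. For those with $\Delta\mid d$, only $O(1)$ values of $i$ are possible, and for fixed $i$ the points of each of the four kinds are at least $\Delta$ apart.

(a) The cells $C_{i,d}$ and $B_{i,d}$ are disjoint and together form an interval. Shifting this interval makes it newly cover $x$ only if $(i,d)$ is exceptional. The $A$-cells only shrink. Exactly $(3t+4)g$ short cells contain $x$. This proves (a).

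(b) First consider the system without alarms. Let $\mathcal S$ consist of the short cells that serve $x$, together with the long cells that serve $x$ and whose ideal intervals protect $x$. Exactly $(3t+4)(\theta g-\omega)$ short cells serve $x$. A long cell whose ideal interval protects $x$ serves $x$, unless it has an exceptional index or is $A_\beta$ with $j-5<\beta\le j$. Therefore
$$|\mathcal S|\ge\theta F-O(1).$$

Now map each member of $\mathcal S$ to the $T$-cell of which it is a constituent. This map is injective, because the constituents of a $T$-cell are disjoint. The image of a member serves $x$ unless that image is welded and does not protect $x$. Call such a member a *loss*. Call a $T$-cell that serves $x$ and is not in the image of the map a *gain*.

*Losses of type 2.* A welded cell ending in $A_{i,d}$ is born at most $3\Delta$ units before the ideal birth of $A_{i,d}$. It therefore expires no earlier than position $iP-3\Delta/(t+1)\ge iP-\Delta$. So it can cause a loss only if $j\in[iP-\Delta,iP)$.

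For this $i$, the alarms that weld cells $A_{i,d}$ lie in the $t+1$ blocks $i-2t-1,\dots,i-t-1$. Hence there are at most $(t+1)M\Delta=P/(2\Delta)$ such losses. On the other hand, there are at least $P/(2\Delta)$ cells $B_{i,d}$ with $\Delta\mid d$. All of them serve $x$, and none belongs to $\mathcal S$. These gains, which form the reserve, cancel all losses of type 2.

*Losses of type 1.* Since $\theta\ge2/3$, the welded cell $[y,y+3g)$ protects $[y,y+2g)$. Such losses therefore occur only when $j\in\{o+2,o+3\}$ for an alarm $o$. There are at most $\theta g$ of them, since $\mathcal S$ contains at most $\theta g$ spare cells.

*Gains when $j=o+1$.* All $g$ type 1 cells of $o$ protect $x$, and all but at most $\omega$ of them serve $x$. At most $\theta g$ are in the image of $\mathcal S$. This gives at least $r-\omega$ gains.

*Gains when $o+2\le j\le o+\Delta$.* All $\Delta$ type 2 cells of $o$ protect $x$, and all but at most $(t+1)\omega$ of them serve $x$. Their constituents containing $x$ are short cells whose births are equidistributed modulo $g$. So at most $\theta\Delta$ of these constituents belong to $\mathcal S$. This gives $g-O(1)$ gains. After subtracting the losses of type 1, at least $r-O(1)$ remain.

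The ranges $o+1,\dots,o+\Delta$ of distinct alarms are disjoint, so (b) follows. ∎

### States

A *state* at a tick $x$ in unit $j$ consists of:

* a bit for every original cell containing $x$;
* an alarm set contained in $(j-10\Delta,j]$, called the *record*.

States at ticks $x-1$ and $x$ are *compatible* if the following hold.

* Their records agree on the common part of their ranges.
* Their bits agree on every cell containing both ticks.
* If an alarm in the records welds a cell dying at $x$ to a cell born at $x$, then these two cells carry the same bit.

The weld points of an alarm $o$ lie in units $o+1,\dots,o+3\Delta-1$. So in the last condition, $o$ is in the range of both records.

By Lemma 3(a), the maximum number $Q$ of states at a tick satisfies
$$Q\le(\Delta+1)^{10}\,2^{F+O(1)}=O(r^{10}2^F).\tag{1}$$

## 3. The graph and the robber's run

Fix $L\ge1$ and put $u_\ell=tK^\ell$. We first define an infinite graph $\widetilde G$ with layers indexed by $z\in\mathbb Z$.

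A vertex in layer $z$ is a tuple $(z;\sigma_0,\dots,\sigma_{L-1})$, where $\sigma_\ell$ is a state at tick $\lfloor z/u_\ell\rfloor$. Edges join consecutive layers only. Vertices in layers $z-1$ and $z$ are adjacent if, for every $\ell$, their $\ell$th states are equal when $u_\ell\nmid z$ and compatible when $u_\ell\mid z$.

Thus a tick of *level* $\ell$ occupies $u_\ell$ layers, and a block of level $\ell$ is a tick of level $\ell+1$.

The robber will perform a *run* in $\widetilde G$. She starts at the vertex $v_0$ in layer $-\omega u_L-1$ with empty records and all bits zero, and she advances $t$ layers on every turn. At each level, independently, she may build any alarm set $T$ as she goes, deciding whether $j\in T$ as she enters unit $j$. She may also choose the bit of each $T$-cell freely at its birth.

A cop *meets* her in layer $z$ if at some instant, possibly in the middle of her turn, they occupy the same vertex of that layer. For the analysis we let the run continue regardless of meetings. We will show that she can avoid all meetings in layers $z\ge0$.

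Until the end of Section 4, fix a level, let $u$ be its tick length, and let $T$ be her alarm set at that level. *Time $a$* is the moment just before she enters layer $au$. Since $t\mid u$, this is the start of one of her turns. Consequently:

> $(*)$ Between time $a$ and a meeting in layer $z\ge au$, a cop makes at most $(z+1-au)/t$ moves.

A cop *shows* a bit for a $T$-cell if he is at one of its ticks and his state assigns that bit to the constituent containing this tick.

**Lemma 4.** *Let $[a,b)$ be a $T$-cell born during the run, and suppose a cop meets the robber in a tick $x\in[a,b)$. Suppose also that either the cell protects $x$, or the cop stays below layer $bu$ from time $a$ until the meeting. Then at time $a$ he shows the bit that the robber chooses for this cell.*

*Proof.* Let the meeting be in layer $z$, and put $h=z+1-au\ge1$. Consider the cop's walk from time $a$ until the meeting. By $(*)$ and $t\ge2$, it has at most $\lfloor h/t\rfloor\le h-1$ steps. So it never goes below layer $au$. If the cell protects $x$, the highest layer of the walk is at most
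$$z+h/t<u(x+1)+u(x+1-a)/t\le ub.$$
In both cases, therefore, the walk stays within the ticks $[a,b)$.

At the meeting he shows the robber's bit. The bit he shows can change only when he crosses a weld point. Suppose he crosses a weld point $y$, created by the alarm $o$. Then $go\le a<y<g(o+3\Delta)$. He visits layer $yu-1$, so $z+1-yu\le h/2$, which gives $h\le2(y-a)u$. His entire walk therefore stays below layer
$$au+\tfrac32h\le(3y-2a)u<g(o+9\Delta)u.$$

Thus $o$ is in the range of his record throughout the walk. It belongs to his record at the meeting, so it belongs to his record throughout. The weld therefore applies to him too, and his bit does not change. ∎

## 4. The strategy at one level

A *list* for a tick or block is a set of cops containing every cop who meets the robber there.

**Proposition 5.** *There is $\kappa>0$, depending only on $t$, such that the following holds with*
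$$\gamma=\kappa P\,2^{\theta F}/r^4.$$
*Let $N>0$ be real. Suppose that for every block $i\ge0$, the robber knows a list $S_i$ of size at most $N$ once she has entered block $i-\omega$. Then she can make her choices at this level so that, for every tick $x\ge0$, she knows a list for $x$ of size at most $N/\gamma$ once she has entered tick $x-\omega$.*

*Proof.* Set
$$W^*=11g\Delta N,\qquad W=2^{\omega+1}W^*,\qquad \tau=4W/M.$$
The robber keeps a weight for each pair $(c,x)$, where $x$ is a tick in a block $i\ge0$ and $c\in S_i$.

**Step 1: opening a block.** Put $i'=i-\omega+1$ and $j_0=i'P-2\Delta$. She *opens* block $i$ at the start of unit $j_0$, before making any choices at that time. This is inside block $i-\omega$, so she knows $S_i$.

Every $T$-cell that protects a tick of block $i$ is born at or after the opening. Indeed, $B$-cells with first index less than $i'$ expire before block $i$, and all other $B$-cells are born at position $j_0$ or later. Every remaining $T$-cell expires within $2tP+3\Delta<iP-j_0$ units of its birth.

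For a unit $j$ in block $i$, put
$$\pi_j=j+1+\frac{j+1-j_0}{t}=j_0+\frac{j+1-j_0}{\theta}.$$
Let $p$ be the position of a cop $c\in S_i$ at the opening, measured in units (his layer divided by $gu$). Suppose he meets the robber in unit $j$, and let $q\ge p$ be the highest position he visits from the opening until then. The meeting is at a position less than $j+1$, so $(*)$ gives
$$2q<p+\pi_j.\tag{2}$$

For each tick $x$ in unit $j$, classify and weight the pair $(c,x)$ as follows.

* It is *late*, with weight $0$, if $p\ge\pi_j$.
* It is *punctual*, with weight $1$, if $\pi_j-10\Delta\le p<\pi_j$.
* It is *early*, with weight $2^{-r}$, if $p<\pi_j-10\Delta$.

Since $\pi_{j+1}-\pi_j>1$, each cop is punctual for at most $10\Delta$ units of the block. The total initial weight of the block is therefore at most $Ng(10\Delta+P2^{-r})\le W^*$.

By (2), a late pair cannot lead to a meeting. If an early pair leads to a meeting, the cop stays below position $\pi_j-5\Delta$ until that meeting.

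**Step 2: extra cells for early pairs.** The *extra cells* of unit $j$ are the cells $B_{i',d}$ for the $r$ largest integers $d$ satisfying
$$i'P+t(d+P)\le j.$$
These values of $d$ lie in $[P,2P)$, because $(j-i'P)/t\in[5P/2,3P)$.

The extra cells are born between positions $j_0$ and $i'P$. They expire before unit $j$, so they serve none of its ticks. Each dies at a position at least
$$j_0+(t+1)\Big(\frac{j-i'P}{t}-r\Big)=\pi_j-\frac{2\Delta+1}{\theta}-g\ \ge\ \pi_j-5\Delta\ \ge\ j+1.$$
Hence Lemma 4 applies to each extra cell of unit $j$ whenever an early pair leads to a meeting in unit $j$.

**Step 3: the strategy.** Each opened block has an *account*, initially zero. Let $W_i$ be the account of block $i$ plus the total weight of its pairs. Define
$$\Psi=\sum_{i\text{ opened}}2^iW_i,$$
where the sum includes the blocks she has already passed. She follows two rules.

*Alarm rule.* At the start of unit $j$, before choosing bits, she computes the total weight $Z_j$ of the pairs whose ticks lie in units $j,\dots,j+4$. If $Z_j>\tau$ and there is no alarm in $(j-\Delta,j)$, she raises an alarm at $j$. In that case she halves the weight of each of these pairs and deposits the removed weight in the account of that pair's block. This changes no $W_i$.

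*Bit rule.* She handles newly born $T$-cells one at a time. A cell *tests* the pair $(c,x)$ if it serves $x$, or if the pair is early and the cell is an extra cell of the unit of $x$. The weight of a tested pair is doubled if $c$ currently shows the bit she chooses, and is set to zero otherwise. A cop shows at most one bit, so the average of the two possible new values of $\Psi$ is at most its old value. She chooses a bit that does not increase $\Psi$.

Let $S'_x$ be the set of cops $c$ for which $(c,x)$ has positive weight after all its tests. All these tests occur by time $x-\omega$, so she knows $S'_x$ when required. By Steps 1 and 2 and Lemma 4, a cop who meets her in tick $x$ starts with positive weight and passes every test. So $S'_x$ is a list for $x$.

A punctual pair has $\nu_T(x)$ tests, and an early pair has $\nu_T(x)+r$ tests. Each pair is halved at most once, because alarms are at least $\Delta$ apart. If $w_x$ is the final total weight of the pairs with tick $x$, it follows that
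$$|S'_x|\le 2w_x\,2^{-\nu_T(x)}.\tag{3}$$

**Step 4: alarms are rare.** The potential $\Psi$ increases only when a block is opened. Until she leaves block $i$, only blocks with index at most $i+\omega$ have been opened, so $\Psi\le2^{i+\omega+1}W^*$. After she leaves block $i$, the value $W_i$ does not change. Hence
$$W_i\le W\quad\text{at all times.}\tag{4}$$

Each alarm in block $i$ deposits more than $\tau/2$ in total in the accounts of blocks $i$ and $i+1$, and accounts never decrease. So each block has at most $4W/\tau=M$ alarms. Thus Lemma 3(b) applies.

**Step 5: the size of the lists.** Let $x$ lie in unit $j+1$.

Suppose first that there is an alarm in $(j-\Delta,j]$. Then $\nu_T(x)\ge\theta F+r-O(1)$. By (3) and (4),
$$|S'_x|=O(W2^{-r}2^{-\theta F})=O(r^2N2^{-\theta F}/P).$$

Suppose instead that there is no such alarm. Then $Z_j\le\tau$. Let $I$ be the set of ticks in units $j,\dots,j+4$, and consider the $T$-cells born in units $j$ and $j+1$.

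* None is a type 2 cell, since that would require an alarm at $j-1$ or $j$.
* The unwelded long cells test no pair with tick in $I$. This follows from condition 3 in the definition of serving, and from the fact that extra tests concern ticks at least $P$ units ahead.
* The short cells and type 1 cells are contained in $I$, so they test only pairs with ticks in $I$.

Consequently, the contribution to $\Psi$ of the pairs with ticks in $I$ does not increase during these two units. The set $I$ meets at most two consecutive blocks, whose coefficients in $\Psi$ differ by a factor $2$. All tests for $x$ are complete by the end of unit $j+1$, so $w_x\le2\tau$. By (3) and Lemma 3(b),
$$|S'_x|=O(\tau2^{-\theta F})=O(r^4N2^{-\theta F}/P).$$

In both cases $|S'_x|\le N/\gamma$, provided $\kappa$ is small enough in terms of $t$. ∎

## 5. Proof of Theorem 1

Translation by $\Lambda=gu_L$ layers is an automorphism of $\widetilde G$, since it shifts every level by a multiple of $gK$ ticks. Take the quotient by this translation, and let $G_L$ be the component containing the image of $v_0$. Then
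$$|V(G_L)|\le\Lambda Q^L=gt(KQ)^L.\tag{5}$$

We claim that
$$c_t(G_L)\ge\gamma^L.\tag{6}$$

Suppose there are $k$ cops, where $1\le k<\gamma^L$. Replace each cop by all his lifts to $\widetilde G$. These are spaced $\Lambda$ layers apart and copy his moves. The robber performs a run against the lifted cops.

Consider block $i\ge0$ of the top level $L-1$. When she enters block $i-\omega$, any lifted cop who can meet her in block $i$ is within $(\omega+1)u_L/t$ layers of that block, by $(*)$. This confines him to a known interval of at most $8u_L\le\Lambda$ layers, which contains at most one lift of each cop. So she knows a list of size at most $k$ for the block.

Apply Proposition 5 at levels $L-1,\dots,0$. The lists for the ticks of one level are exactly the lists required for the blocks of the next lower level. The choices at different levels do not constrain each other, so she can follow all these strategies simultaneously. At level $0$, every list has size at most $k/\gamma^L<1$ and is therefore empty. Thus no cop meets her in any layer $z\ge0$.

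In the actual game on $G_L$, the cops first choose their positions. The robber privately simulates the run, with the cops standing still, until she reaches layer $t-1$. She takes the image of that vertex as her starting position and then follows the image of the run. Since there are no meetings, all her moves are legal and she is never caught. This proves (6).

By (1), $KQ=O(Pr^{11}2^F)$. Therefore
$$\frac{\gamma}{(KQ)^\theta}=\Omega\!\left(\frac{P^{1/(t+1)}}{r^{15}}\right).$$
Since $r=\lceil\log P\rceil$, we can fix $P$, depending only on $t$, so that this ratio is at least $2$. With $\eta=1/\log(KQ)>0$, we then have $\gamma\ge(KQ)^{\theta+\eta}$.

Given a large $n$, take the largest $L$ with $gt(KQ)^L\le n$. By (5), we can attach a pendant path to $G_L$ to obtain a connected graph with exactly $n$ vertices. This does not decrease the cop number, since the robber can stay in $G_L$ and treat any cop on the path as standing at its point of attachment. By (6),
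$$f_t(n)\ge\gamma^L\ge\left(\frac{n}{gtKQ}\right)^{\theta+\eta}.$$
Theorem 1 follows with $\varepsilon_t=\eta/2$. ∎

## 6. Proof of Theorem 2

The prediction strategy and entropy estimate in the next lemma are Erde's [3] for $t=1$. We adapt the timing and the averaging to speed $t$.

**Lemma 6.** *Let $G$ be connected with $n\ge2$ vertices. Suppose any two vertices of $U\subseteq V(G)$ are at distance at most $D$ in $G$, where $D\ge1$ is an integer. Then $O(Dn^\theta\log^2n)$ cops can catch a robber who stays in $U$.*

*Proof.* Put $R=D\lceil\log n\rceil$ and $J=tR$. Padding with pauses, write the robber's first $R$ turns as a walk $X_0,\dots,X_J$ in $U$.

First suppose that this walk is random with a known distribution. Let $\mathcal F_i=(X_0,\dots,X_{ti})$, and let $\mathcal F_{-1}$ be empty. A cop chooses his position in round $i$ knowing $\mathcal F_{i-1}$, where round $0$ is the initial placement. He *intercepts* the walk if, for some $i$, this position equals $X_j$ for some $j\ge0$ with $t(i-1)\le j\le ti$. A robber who survives by legal moves is never intercepted.

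Writing $H$ for entropy, put
$$a_{ij}=H(X_j\mid\mathcal F_{i-1})-H(X_j\mid\mathcal F_i)\ge0.$$
For each $j$ we have $\sum_i a_{ij}\le\log n$.

For $s\in\{0,\dots,J+R\}$, define
$$j(i)=\min(J,s-i),\qquad i_0=\max(s-J-D,-1),\qquad i_1=\lceil s/(t+1)\rceil.$$
The cop samples $Y_{i_0}$ from the law of $X_{j(i_0)}$ given $\mathcal F_{i_0}$. For $i_0<i\le i_1$, he samples $Y_i$ from the law of $X_{j(i)}$ given $\mathcal F_{i-1}$ and given that $X_{j(i-1)}$ takes the value $Y_{i-1}$. If that condition has probability zero, he sets $Y_i=Y_{i-1}$. Consecutive samples are equal or adjacent.

If $i_0=-1$, he starts at $Y_0$ and follows the samples. Otherwise the samples are constant for $i_0\le i\le i_0+D$, and $i_0+D\le i_1$. So he has time to reach that vertex and then follow them. In either case he is at $Y_{i_1}$ in round $i_1$. Since $t(i_1-1)\le j(i_1)\le ti_1$, he intercepts the walk if $Y_{i_1}=X_{j(i_1)}$.

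Let $\rho_i$ and $\mu_i$ be the laws of $X_{j(i)}$ and $Y_i$ given $\mathcal F_i$. Let $\Phi_i=\mathbb E\,\mathrm{KL}(\rho_i\Vert\mu_i)$ be their expected Kullback–Leibler divergence, so that $\Phi_{i_0}=0$. The sampling rule at step $i$ sends $\mu_{i-1}$ to $\mu_i$, which thus depends only on $\mathcal F_{i-1}$. It sends $\rho_{i-1}$ to the law $\rho'_i$ of $X_{j(i)}$ given $\mathcal F_{i-1}$. The chain rule and the data-processing inequality give
$$\Phi_i=a_{i,j(i)}+\mathbb E\,\mathrm{KL}(\rho'_i\Vert\mu_i)\le a_{i,j(i)}+\Phi_{i-1}.$$
The law $\rho_{i_1}$ is a point mass. By Jensen's inequality, the interception probability is therefore at least $2^{-\Phi_{i_1}}\ge2^{-E_s}$, where $E_s=\sum_{i_0<i\le i_1}a_{i,j(i)}$.

In $\sum_sE_s$, each $a_{ij}$ with $j<J$ occurs at most once, and each $a_{iJ}$ occurs at most $D$ times. So some $s$ satisfies
$$E_s\le\frac{J+D}{J+R}\log n\le\theta\log n+1.$$

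Apply this to uniform distributions and fix the cop's random choices. For any nonempty set of walks, we obtain a deterministic strategy that intercepts at least a fraction $n^{-\theta}/2$ of them. There are at most $n^{J+1}$ walks. Choosing strategies greedily, $O(n^\theta J\log n)$ cops intercept all of them. As $G$ is connected, these cops can first walk to their required starting positions. ∎

Taking $U=V(G)$ proves the first assertion of Theorem 2.

For the second, we use the standard ball-growing argument. Let $0<\delta\le1$. Grow a ball around any vertex until the next sphere has at most $\delta$ times as many vertices as the ball. The radius is then $O(\delta^{-1}\log n)$. Put a stationary cop on every vertex of that sphere, delete the ball and the sphere, and repeat in the remaining graph.

This uses at most $\delta n$ cops and confines the robber to one of the balls. By Lemma 6,
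$$c_t(G)\le\delta n+O(\delta^{-1}n^\theta\log^3n).$$
For large $n$, taking $\delta=n^{-1/(2t+2)}\log^{3/2}n$ completes the proof. ∎

Together, the two theorems show that for every $t\ge2$,
$$1-\frac1{t+1}<\liminf_{n\to\infty}\frac{\log f_t(n)}{\log n}\le\limsup_{n\to\infty}\frac{\log f_t(n)}{\log n}\le1-\frac1{2t+2}.$$
Determining the exact exponent remains open.
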